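\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,algorithm,algpseudocode,caption,geometry}
\newenvironment{proof}{{\em Proof.} }{\hfill$\Box$\vspace{0.1in}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]

\begin{document}
\title{Improved Bounds for Online Hierarchical Machine Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies online makespan minimization on a hierarchy of machines. For a linear hierarchy, the optimal competitive ratio is $e$ for unit jobs, and it has been open for twenty-five years whether $e$ can be achieved for arbitrary jobs. We show that no deterministic algorithm achieves it. Using a phase-based instance whose optimal makespan is estimated by a bin packing procedure, we prove a lower bound of $2.8$. For tree hierarchies, we reduce the deterministic upper bound from $5$ to $e+1$ for arbitrary jobs, and from $4$ to the asymptotically optimal value $e$ for unit jobs. All proofs can be checked by hand.
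\vskip 2mm\noindent\textbf{Keywords:} Scheduling, Online algorithm, Competitive ratio, Hierarchical machines, Bin packing.
\end{abstract}

\section{Introduction}
Hierarchical scheduling models systems in which a more capable server can replace a less capable one. There are $m$ machines $M_1,\dots,M_m$ of equal speed and a list of jobs $\mathcal J=\{J_1,J_2,\dots\}$. Job $J_j$ has a processing time $p_j>0$ and a \emph{level} $g_j\in\{1,\dots,m\}$, and it is \emph{eligible} only for $M_1,\dots,M_{g_j}$. Each job must be assigned to one eligible machine, permanently, before the next job is revealed. The load of a machine is the total processing time assigned to it, and the objective is to minimize the largest load, called the makespan. This is the \emph{linear hierarchy}. In a \emph{tree hierarchy}, the machines are the nodes of a rooted tree. A job requests one machine, and it is eligible for that machine and all its ancestors.

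Write $C^A(\mathcal J)$ for the makespan of an online algorithm $A$ and $C^*(\mathcal J)$ for the offline optimum. We call $A$ \emph{$c$-competitive} if $C^A(\mathcal J)\le c\,C^*(\mathcal J)$ for all $\mathcal J$. A number $\theta$ is a \emph{lower bound} if, for each $c<\theta$, there is an $m$ for which no deterministic algorithm is $c$-competitive. For unit jobs an additive constant is allowed. For arbitrary jobs such a constant makes no difference, since instances can be scaled.

Bar-Noy, Freund and Naor \cite{BFN01} proved that the optimal ratio on a linear hierarchy is $e$ when jobs have unit length or may be split among machines. For arbitrary unsplittable jobs they gave an $(e+1)$-competitive algorithm. To our knowledge, $e$ has remained the best lower bound for this case. It was thus unknown whether unsplittable jobs are any harder than splittable ones when the number of machines is arbitrary.

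The known lower bound compares the total work released with the work that the machines can hold. To go beyond it, the adversary must make the algorithm leave part of each machine empty, and this calls for long jobs. However, long jobs also leave gaps in the optimal schedule, so the optimum is no longer determined by the total work. Xiao and Tan \cite{XT26} met the same obstacle on identical machines. They filled each phase with a graded family of job types, released as many jobs as a target makespan permits, and certified the target by a bin packing algorithm instead of an explicit schedule.

In this paper, we carry their idea over to hierarchical scheduling. The job types within a phase are graded by level, and a first-fit procedure certifies the target makespan. All long jobs of a phase have the same processing time, which is chosen after inspecting the loads so that it fits the remaining spaces badly. Because the certificate holds for every such choice, the adversary may choose freely. This gives a lower bound of $2.8>e$. We also improve the upper bounds for trees by a direct argument. Table~\ref{tab:cmp} lists the results. We do not determine the exact ratio for arbitrary jobs.

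\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.18}
\begin{tabular}{|c|c|c|c|}
\hline
 & Linear, arbitrary jobs & Tree, arbitrary jobs & Tree, unit jobs\\ \hline
Bounds in \cite{BFN01} & $[e,\ e+1]$ & $[e,\ 5]$ & $[e,\ 4]$\\
This paper & $[2.8,\ e+1]$ & $[2.8,\ e+1]$ & $e$\\ \hline
\end{tabular}
\caption{Comparisons of bounds for deterministic algorithms.}\label{tab:cmp}
\end{table}

\textbf{Related Work:} With unrestricted sets of eligible machines, the optimal ratio is $\Theta(\log m)$ \cite{ANR95}. The hierarchical case is also studied under the names grade of service and inclusive processing sets. For two machines the optimal ratio is $5/3$ \cite{JHT06,PCL06}, and bounds for other small $m$ appear in \cite{LLC11,TZ11}. With only two distinct levels, the ratio lies between $2$ \cite{Jiang08} and $7/3$ \cite{ZJT09}. For trees, the ratios $e$ and $e+1$ were previously obtained by randomized algorithms \cite{BFN01}. The survey \cite{LLP13} covers further results.

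\textit{Bin packing} enters our proof in two ways. The offline procedure is modelled on First Fit Decreasing \cite{Johnson73}, as used in \cite{XT26}; offline algorithms for inclusive processing sets can be found in \cite{OLL08}. Moreover, machines that no later job can use resemble closed bins. Choosing item sizes that waste space in such bins is familiar from bounded space bin packing \cite{CW02}. The scale-invariant decrease of the levels is the pattern behind the lower bound $e$ of \cite{BFN01}.

Section 2 proves the lower bound for linear hierarchies. Section 3 treats tree hierarchies, and Section 4 concludes the paper. Numerical estimates are collected in the appendix.

\section{Linear Hierarchies}
We first describe a family of instances in which one processing time per phase is left open. We then bound the optimal makespan for the whole family. Finally, we fix the open processing times and derive the lower bound.

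\subsection{General Framework}
Let
\[
\Lambda=\frac54,\qquad \lambda=\frac{37}{32},\qquad \omega=\frac3{40},
\]
so that $\lambda=(1-\omega)\Lambda$. Define
\begin{equation}\label{zeta}
\zeta(x)=\begin{cases}
x-\omega, & 1\le x\le 1+\omega,\\
(136x-37)/104, & 1+\omega<x<\lambda,\\
x, & \lambda\le x<\Lambda.
\end{cases}
\end{equation}
On the middle piece, $\zeta$ increases from $21/20$ to $\lambda$. For $\Lambda^i\le T<\Lambda^{i+1}$, put $z(T)=\Lambda^i\zeta(T/\Lambda^i)$. Then $z(T)\le T$.

Fix positive integers $N$ and $n$, a number $0<\eta\le1$, and $m\ge 2n$ machines. The instance is controlled by a \emph{clock} $T$, which starts at $1$ and serves as the target makespan. If a job of processing time $p$ is released at clock $T$, then
\begin{equation}\label{rule}
\text{its level is }\left\lceil \frac{n}{z(T)}\right\rceil,\text{ and the clock advances to }T'=T\exp\left(\frac{p}{en}\right).
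\end{equation}
Thus $p=en\ln(T'/T)$, and the clock intervals $[T,T')$ of different jobs are disjoint.

There are $N$ phases, numbered $0,\dots,N-1$. Phase $i$ consists of two \emph{stretches}.
\begin{itemize}
\item In the \emph{long stretch} $[\Lambda^i,\Lambda^i\lambda)$, we release \emph{long jobs}. They have a common processing time $s_i\in[0.35\Lambda^i,\,0.7\Lambda^i]$.
\item In the \emph{short stretch} $[\Lambda^i\lambda,\Lambda^{i+1})$, we release \emph{short jobs} of processing time $\eta$.
\end{itemize}
In each stretch, jobs are released as long as the advanced clock does not exceed its right endpoint. The clock is then set to that endpoint.

The function $z$ is increasing on each long stretch. On that of Phase $i$, its values lie in $[\Lambda^{i-1}\lambda,\Lambda^i\lambda)$. Hence the levels of the long jobs are non-increasing in order of release.

We also use
\[
H(u)=\begin{cases}
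u+\omega, & 1-\omega\le u\le1,\\
1+\omega, & 1\le u\le 21/20,\\
(104u+37)/136, & 21/20\le u\le\lambda.
\end{cases}
\]
Directly from \eqref{zeta}, for $1-\omega\le u\le\lambda$ and $1\le x<\lambda$,
\begin{equation}\label{H}
H(u)\ge\min\{u,1\}+\omega,\qquad\text{and}\qquad \zeta(x)<u\ \Longrightarrow\ x\le H(u).
\end{equation}
Let $\varphi=\ln\lambda/\ln\Lambda$ and $\alpha=e\varphi$. The following lemma is proved in the appendix.

\begin{lemma}\label{num}
Let $1\le x<\lambda$ and $y=1/\zeta(x)$.

(i) $\alpha(1-\ln\alpha)>0.76$ and $e-\alpha>0.9$.

(ii) $0.7\,(y-1/\lambda)\le e\ln(xy)$.

(iii) $\alpha\ln\frac{\Lambda}{\lambda y}-e\ln x+0.7y\le0.76$.

(iv) $2.8\,I<e\ln\Lambda-\frac1{4000}$, where $I=\int_{1-\omega}^{\lambda}\frac{H(u)-\omega}{u^2}\,du$.
\end{lemma}

\subsection{Procedure \texttt{Pack}}
Let $\mathcal J_0$ be an initial segment of the instance. The following offline procedure tries to schedule it within a bound $b$. As in First Fit Decreasing, it starts with the jobs whose permitted processing times are largest.

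\begin{algorithm}[H]
\caption*{\textbf{Procedure $\texttt{Pack}(\mathcal J_0,b)$}}
\begin{algorithmic}[1]
\For{each long job, in reverse order of release}
\State assign it to the eligible machine of largest index whose load remains at most $b$.
\EndFor
\For{each short job, in non-decreasing order of level}
\State assign it to any eligible machine whose current load is less than $b$.
\EndFor
\end{algorithmic}
\end{algorithm}

For an integer $G\ge0$, let $W(G)$ be the total processing time of the jobs in $\mathcal J_0$ of level at most $G$, and let $S(G)$ be the part of $W(G)$ due to short jobs. For a long job $J_j$, let $V_j$ be the total processing time of $J_j$ and all later long jobs in $\mathcal J_0$.

\begin{lemma}\label{pack}
Suppose that
\begin{align}
W(G)&\le Gb &&\text{for all }G\ge1,\label{c1}\\
V_j+S(G)+(g_j-G)p_j&\le g_jb &&\text{for all long jobs $J_j$ and all }0\le G<g_j.\label{c2}
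\end{align}
Then \texttt{Pack} assigns every job, and $C^*(\mathcal J_0)\le b+\eta$.
\end{lemma}
\begin{proof}
If a long job $J_j$ cannot be assigned, each of $M_1,\dots,M_{g_j}$ has load greater than $b-p_j$. Then $V_j>g_j(b-p_j)$, contrary to \eqref{c2} with $G=0$.

Suppose that a short job of level $G$ cannot be assigned. Let $Y$ be the total processing time of the long jobs on $M_1,\dots,M_G$. These machines all have load at least $b$, and all short jobs assigned so far have level at most $G$. Hence
\begin{equation}\label{Y}
Y+S(G)>Gb .
\end{equation}
By \eqref{c1}, some long job of level greater than $G$ was assigned to one of these machines. Let $J_j$ be the last such job handled by the procedure. Long jobs handled after $J_j$ have level at least $g_j>G$, so they do not contribute to $Y$. When $J_j$ was assigned, each of $M_{G+1},\dots,M_{g_j}$ had load greater than $b-p_j$. Therefore $Y\le V_j-(g_j-G)(b-p_j)$. Together with \eqref{c2}, this gives $Y+S(G)\le Gb$, contrary to \eqref{Y}.

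Thus all jobs are assigned, and no load exceeds $b+\eta$.
\end{proof}

\begin{lemma}\label{opt}
Let $b$ be the clock just after the last job of $\mathcal J_0$ is released. For every choice of the $s_i$, we have $C^*(\mathcal J_0)\le b+\eta$.
\end{lemma}
\begin{proof}
We verify the conditions of Lemma~\ref{pack}, repeatedly using $e\ln a\le a$ for $a>0$.

A job of level at most $G$ is released at a clock $T\ge z(T)\ge n/G$. If such jobs exist, their clock intervals lie in $[n/G,b]$. Hence $W(G)\le en\ln(bG/n)\le Gb$, which is \eqref{c1}.

Now let $J_j$ be a long job of Phase $i$, released at clock $\Lambda^ix$, and let $0\le G<g_j$. Put
\[
X=b/\Lambda^i,\qquad y=1/\zeta(x),\qquad v=G\Lambda^i/n .
\]
By \eqref{rule}, $g_j\ge ny/\Lambda^i$ and $v<y\le 40/37$.

Extend the pattern of stretches to all integers $i$; it is then invariant under multiplication by $\Lambda$. Let $\ell(a,a')$ and $\sigma(a,a')$ be the integrals of $dT/T$ over the parts of $[a,a']$ in long and in short stretches, respectively. Both are zero if $a\ge a'$, and we read $1/0$ as $\infty$. Then $V_j\le en\,\ell(x,X)$ and $S(G)\le en\,\sigma(1/v,X)$.

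Since $p_j\le b$, it suffices to prove \eqref{c2} with $g_j$ replaced by $ny/\Lambda^i$. As $p_j\le0.7\Lambda^i$, it is therefore enough to show
\begin{equation}\label{main}
e\,\ell(x,X)+e\,\sigma(1/v,X)+0.7(y-v)\le yX .
\end{equation}

\emph{Case 1: $v\ge1$.} Here $\ell(x,X)+\sigma(1/v,X)\le\ln(vX)$. Also $0.7(y-v)\le e(y-v)/y\le e\ln(y/v)$. The left side of \eqref{main} is thus at most $e\ln(yX)\le yX$.

\emph{Case 2: $v<1$.} The function $\ell(1,a)-\varphi\ln a$ increases on long stretches and decreases on short ones, and it equals $\varphi\ln(\Lambda/\lambda)$ at every $a=\Lambda^k\lambda$, $k\ge0$. Consequently,
\begin{equation}\label{duty}
\ell(1,a)\le\varphi\ln\frac{a\Lambda}{\lambda}\quad(a\ge1),\qquad
\sigma(\lambda,a)\ge(1-\varphi)\ln\frac a\lambda\quad(a\ge\lambda),
\end{equation}
where the second inequality follows from the first and $\ell(1,\lambda)=\varphi\ln\Lambda$.

Let $\Phi(v)=e\,\sigma(1/v,X)-0.7v$. We claim that $\Phi(v)\le\max\{0,\Phi(1/\lambda)\}$. If $1/v\ge X$, then $\Phi(v)\le0$. If $1<1/v\le\lambda$, then $\sigma(1/v,X)=\sigma(\lambda,X)$, so $\Phi(v)\le\Phi(1/\lambda)$. If $\lambda<1/v<X$, then \eqref{duty} and Lemma~\ref{num}(i) give
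\[
\Phi(1/\lambda)-\Phi(v)\ge(e-\alpha)\ln\frac1{\lambda v}-\frac{0.7}{\lambda}(1-\lambda v)\ge0 .
\]
This proves the claim. It remains to check \eqref{main} for $v=1/\lambda$ and for $v=0$.

For $v=1/\lambda$, we have $\ell(x,X)+\sigma(\lambda,X)\le\ln(X/x)$. By Lemma~\ref{num}(ii), the left side of \eqref{main} is at most $e\ln(X/x)+e\ln(xy)\le yX$.

For $v=0$, we use $\ell(x,X)=\ell(1,X)-\ln x$ and the tangent inequality $\alpha\ln a\le a-\alpha(1-\ln\alpha)$. By \eqref{duty} and Lemma~\ref{num}(i),(iii),
\[
e\,\ell(x,X)+0.7y\le\alpha\ln(yX)+\alpha\ln\frac{\Lambda}{\lambda y}-e\ln x+0.7y\le(yX-0.76)+0.76=yX .
\]
\end{proof}

\subsection{Choice of the Long Jobs}
If a space of size $\Gamma$ receives only jobs of processing time $s$, then at least $\Gamma\bmod s=\Gamma-s\lfloor\Gamma/s\rfloor$ of it remains empty. The next lemma finds a single $s$ that is bad for many spaces at once.

\begin{lemma}\label{waste}
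Let $a>0$ and $\Gamma_1,\dots,\Gamma_q\ge0.3a$. There is an $s\in[a/2,a]$ with $\sum_{h=1}^q(\Gamma_h\bmod s)\ge0.3aq$.
\end{lemma}
\begin{proof}
By scaling, assume $a=1$. Let $s=1/U$, where $U$ is uniform on $[1,2]$. Writing $\{t\}$ for the fractional part of $t$, the expectation of $\Gamma\bmod s$ is
\[
f(\Gamma)=\int_1^2\frac{\{\Gamma u\}}u\,du=\int_\Gamma^{2\Gamma}\frac{\{t\}}t\,dt .
\]
It suffices to show $f(\Gamma)\ge0.3$ for $\Gamma\ge0.3$.

On $[0,1/2]$ we have $f(\Gamma)=\Gamma$. The function $f$ is continuous, and $f'(\Gamma)=(\{2\Gamma\}-\{\Gamma\})/\Gamma$ whenever $2\Gamma$ is not an integer. Hence $f$ increases on $[k,k+1/2]$ and decreases on $[k+1/2,k+1]$ for every integer $k\ge0$. Only the positive integers remain to be checked. For these, the Cauchy--Schwarz inequality gives
\[
f(k)\ge\frac{\left(\int_k^{2k}\{t\}\,dt\right)^2}{\int_k^{2k}t\{t\}\,dt}
=\frac{k^2/4}{k(3k-1)/4+k/3}=\frac{k}{3k+1/3}\ge0.3 .
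\]
\end{proof}

\subsection{Procedure \texttt{Construct}}
Let $z_h=n/(h-1)$, with $z_1=\infty$. By \eqref{rule}, a job released at clock $T$ is eligible for $M_h$ if and only if $z(T)<z_h$. Define
\[
B_i=\{h:\ \Lambda^{i-1}\lambda<z_h\le\Lambda^i\lambda\},\qquad u_h=z_h/\Lambda^i\in(1-\omega,\lambda]\quad(h\in B_i).
\]
Every job after the long stretch of Phase $i$ has $z(T)\ge\Lambda^i\lambda$. The loads of the machines in $B_i$ are therefore final at the end of that stretch. The adversary chooses $s_i$ against these machines.

\begin{algorithm}[H]
\caption*{\textbf{Procedure $\texttt{Construct}(A,N,n,\eta)$}}
\begin{algorithmic}[1]
\For{$i=0,\dots,N-1$}
\State for $h\in B_i$, let $L_h$ be the current load of $M_h$ in the schedule of $A$.
\State for $h\in B_i$, set $\Gamma_h\gets2.8\,\Lambda^iH(u_h)-L_h$.
\State choose $s_i$ by applying Lemma~\ref{waste} to these $\Gamma_h$ with $a=0.7\Lambda^i$.
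\State release the long stretch and then the short stretch of Phase $i$.
\EndFor
\end{algorithmic}
\end{algorithm}

Assume that $A$ is $c$-competitive for some $c<2.8$. Set $N=20000$, and choose $0<\eta\le1$ with $c(1+\eta)^2\le2.8$. Take $n$ so large that $\exp(\Lambda^N/(en))\le1+\eta$. After a job released at clock $T\ge1$ has been assigned, Lemma~\ref{opt} gives
\begin{equation}\label{cap}
C^A\le c\big((1+\eta)T+\eta\big)\le c(1+\eta)^2T\le2.8\,T .
\end{equation}

\begin{lemma}\label{block}
In each phase, the hypothesis of Lemma~\ref{waste} is satisfied. The final loads of the machines in $B_i$ sum to at most
\[
2.8\,\Lambda^i\sum_{h\in B_i}\big(H(u_h)-\omega\big).
\]
\end{lemma}
\begin{proof}
Let $h\in B_i$, and consider a job assigned to $M_h$ before Phase $i$, at a clock $T<\Lambda^i$. If the job is short, then $T=z(T)<z_h$. If it is long, then $T<\Lambda^{i-1}\lambda<z_h$. By \eqref{cap}, $L_h\le2.8\,\Lambda^i\min\{u_h,1\}$. Hence \eqref{H} yields
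\[
\Gamma_h\ge2.8\,\omega\Lambda^i=0.21\Lambda^i=0.3\cdot0.7\Lambda^i,
\]
as Lemma~\ref{waste} requires.

From then on, $M_h$ can receive only long jobs of Phase $i$. By \eqref{H}, those eligible for $M_h$ are released at clocks not exceeding $\Lambda^iH(u_h)$. By \eqref{cap}, $M_h$ receives at most $\lfloor\Gamma_h/s_i\rfloor$ of them. Its final load is therefore at most
\[
2.8\,\Lambda^iH(u_h)-(\Gamma_h\bmod s_i).
\]
By the choice of $s_i$, the subtracted terms sum to at least $2.8\,\omega\Lambda^i|B_i|$.
\end{proof}

\begin{theorem}\label{lb}
For every $c<2.8$ there is an $m_0$ such that no deterministic online algorithm is $c$-competitive on a linear hierarchy of $m\ge m_0$ machines.
\end{theorem}
\begin{proof}
Suppose that $A$ is $c$-competitive on $m\ge2n$ machines, and run \texttt{Construct} with the parameters above. We compare the work released with the work assigned. The $o(n)$ terms below refer to $n\to\infty$ with $N$ fixed, and they do not depend on $A$ or $m$.

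In each stretch, stopping before the right endpoint loses less than one job. The total processing time released is thus at least
\[
Nen\ln\Lambda-2N\Lambda^N=Nen\ln\Lambda-o(n).
\]

For $h\in B_i$ we have $h-1=n/(\Lambda^iu_h)$. The sum in Lemma~\ref{block} is therefore a Riemann sum, and the machines in $B_i$ hold at most $2.8\,In+o(n)$ in total. Machines with $z_h\le1-\omega$ are eligible for no job. All other machines outside $B_0,\dots,B_{N-1}$ have $z_h>\Lambda^{N-1}\lambda$, so there are at most $n/(\Lambda^{N-1}\lambda)+1$ of them. By \eqref{cap}, each has load at most $2.8\,\Lambda^N$. Together they hold at most $3.1n+o(n)$, since $2.8\,\Lambda/\lambda<3.1$.

Every job is assigned, so
\[
N\,(e\ln\Lambda-2.8\,I)\,n\le3.1n+o(n).
\]
By Lemma~\ref{num}(iv), the left side exceeds $5n$. This is a contradiction for all sufficiently large $n$. Fix one such $n$ and take $m_0=2n$.
\end{proof}

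\section{Tree Hierarchies}
A linear hierarchy is a path rooted at $M_1$, so Theorem~\ref{lb} also applies to trees. In this section, we show that trees admit the same deterministic upper bounds as paths.

Call a nonempty set $R$ of machines \emph{closed} if it contains all ancestors of its members. Let $P_j(R)$ be the total processing time of those jobs among $J_1,\dots,J_j$ that request a machine in $R$, and define
\[
D_j=\max_{R\text{ closed}}\frac{P_j(R)}{|R|}.
\]
Jobs requesting a machine in a closed set must be processed in that set. Hence $D_j\le C^*(\{J_1,\dots,J_j\})$. Also, $D_j$ is non-decreasing in $j$.

Algorithm \texttt{Deepest} assigns $J_j$ to the deepest eligible machine whose current load is less than $eD_j$. To show that such a machine exists, we compare the algorithm with a schedule in which jobs are split. This schedule is obtained by averaging the randomized doubling scheme of \cite{BFN01}, and we include the argument for completeness.

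\begin{lemma}\label{frac}
The jobs can be split among their eligible machines so that, for every $j$, the jobs $J_1,\dots,J_j$ put a load of at most $eD_j$ on each machine.
\end{lemma}
\begin{proof}
Fix $\theta\in[0,1)$, and let $b_j$ be the smallest number of the form $e^{k+\theta}$, $k\in\mathbb Z$, that is at least $D_j$. A \emph{stage} is a maximal run of jobs with the same value $b_j$. In each stage, give every machine a fresh capacity $b_j$. Pour each job into its eligible machines from the deepest one upwards, moving on only when a machine is full.

Suppose that part of $J_j$ is left over. Let $R$ be the set of machines that are full and have only full ancestors. This set is closed and contains the machine requested by $J_j$. Work moves upwards only through full machines, so all work placed in $R$ during this stage was requested in $R$. Thus $P_j(R)>|R|b_j\ge|R|D_j$, a contradiction.

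Summing over the stages, each load after $J_j$ is at most $b_je/(e-1)$. For uniform $\theta$, the quantity $\ln(b_j/D_j)$ is uniform on $[0,1)$, so $b_j$ has mean $(e-1)D_j$. The average of these schedules over $\theta$ has the required property.
\end{proof}

\begin{lemma}\label{dom}
\texttt{Deepest} assigns every job.
\end{lemma}
\begin{proof}
We prove by induction on $j$ that $J_j$ is assigned and that the following holds afterwards: for every machine $M$, the total load in the subtree rooted at $M$ is at least as large under \texttt{Deepest} as in the split schedule of Lemma~\ref{frac}.

If $J_j$ is not eligible for $M$, neither total changes. If \texttt{Deepest} places $J_j$ in the subtree of $M$, its total grows by $p_j$, while the other total grows by at most $p_j$.

The remaining machines are the eligible ones that $J_j$ passes over. We treat them from the bottom upwards. Such a machine $M$ has load at least $eD_j$ under \texttt{Deepest}, which is at least its load in the split schedule after $J_j$. The statement has already been established for all children of $M$. Adding these inequalities proves it for $M$.

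If $J_j$ passed over the root as well, the statement for the root would give $p_1+\dots+p_{j-1}\ge p_1+\dots+p_j$. This is impossible, so $J_j$ is assigned.
\end{proof}

The machine receiving $J_j$ then has load less than $eD_j+p_j$. Since $D_j$ and $p_j$ are both at most $C^*(\mathcal J)$, we obtain the following theorem.

\begin{theorem}\label{ub}
\texttt{Deepest} is $(e+1)$-competitive on every tree hierarchy. For unit jobs, its makespan is at most $\lceil e\,C^*(\mathcal J)\rceil$.
\end{theorem}

For unit jobs, no ratio below $e$ is achievable on all linear hierarchies, even with an additive constant \cite{BFN01}. The asymptotic deterministic ratio for unit jobs on trees is therefore exactly $e$.

\section{Conclusions}
We have shown that the ratio $e$, which is optimal for unit and splittable jobs, cannot be attained by a deterministic algorithm for arbitrary jobs on a linear hierarchy. The bin packing estimate is what allows the long jobs to be chosen adaptively, since it covers all choices at once. For trees, we have determined the asymptotic ratio for unit jobs and reduced the upper bound for arbitrary jobs to $e+1$.

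For arbitrary jobs, the optimal deterministic ratio lies in $[2.8,\,e+1]$ for both kinds of hierarchy, and its exact value remains open. Our lower bound needs a very large number of machines and gives nothing new for small $m$. It also does not extend to randomized algorithms, because the proof of Lemma~\ref{block} uses \eqref{cap} as a hard limit on every load. Whether randomization can achieve the ratio $e$ for arbitrary jobs is a natural next question.

\section{Appendix}
\subsection{Proof of Lemma \ref{num}}
\begin{proof}
We use the following values, each with an error below $10^{-7}$:
\[
\ln\tfrac54\approx0.2231436,\quad \ln\tfrac{37}{32}\approx0.1451820,\quad
\ln\tfrac{40}{37}\approx0.0779615,\quad \ln\tfrac{21}{20}\approx0.0487902 .
\]
Write $\zeta=\zeta(x)=1/y$.

(i) These values give $1.7685<\alpha<1.7686$, so $e-\alpha>0.949$. Since $\ln1.7686<0.5702$, we have $\alpha(1-\ln\alpha)>1.7685\cdot0.4298>0.76$.

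(ii) We use $\ln(xy)\ge(x-\zeta)/x$. If $x\le1+\omega$, then
\[
e\ln(xy)\ge\frac{3e}{43}>0.18>0.7\cdot\frac8{37}\ge0.7\left(y-\frac1\lambda\right).
\]
If $x>1+\omega$, then $x-\zeta=\frac4{17}(\lambda-\zeta)$. Moreover, $\zeta/x$ is increasing on this piece and hence at least $42/43$. Therefore,
\[
e\ln(xy)\ge e\cdot\frac4{17}\cdot\lambda\cdot\frac\zeta x\cdot\left(y-\frac1\lambda\right)
\ge e\cdot\frac{37}{136}\cdot\frac{42}{43}\left(y-\frac1\lambda\right)\ge0.72\left(y-\frac1\lambda\right).
\]

(iii) Note that $\Lambda/(\lambda y)=\zeta/(1-\omega)$. If $x\le1+\omega$, Bernoulli's inequality gives
\[
\frac{\zeta}{1-\omega}=1+\frac{x-1}{1-\omega}\le x^{1/(1-\omega)} .
\]
Since $\alpha/(1-\omega)<e$, the expression in (iii) is at most $0.7y\le28/37<0.76$. If $x>1+\omega$, then $21/20\le\zeta\le x$, and the expression is at most
\[
\alpha\ln\frac{40}{37}-(e-\alpha)\ln\frac{43}{40}+\frac23<0.138-0.068+0.667<0.76 .
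\]

(iv) On the three pieces of $H$, the function $H(u)-\omega$ equals $u$, $1$ and $\frac{13}{17}u+\frac{67}{340}$, respectively. Thus
\[
I=\ln\frac{40}{37}+\frac1{21}+\frac{13}{17}\left(\ln\frac{37}{32}-\ln\frac{21}{20}\right)+\frac{67}{340}\left(\frac{20}{21}-\frac{32}{37}\right).
\]
The four terms are less than $0.077962$, $0.047620$, $0.073712$ and $0.017246$. Hence $I<0.216540$ and $2.8\,I<0.606312$. On the other hand, $e\ln\Lambda>0.606566$. The difference exceeds $0.00025$.
\end{proof}

\end{document}
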